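\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\D}{\nabla}
\newcommand{\Dl}{\Delta}
\newcommand{\Mx}{\mathcal{M}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Higher integrability for a critical elliptic system via a Liouville theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sharp's higher integrability theorem for
$$-\Dl u=\Om\cdot\D u+f\qquad\text{in }B_1\subset\R^n,$$
where $\Om$ is antisymmetric and small in the critical Morrey space, and $f\in L^p$ with $\frac n2<p<n$. After localising, we build a regular solution by a Neumann series and identify it with the given one by a Liouville theorem in $BMO$. The H\"older regularity theorem of Rivi\`ere--Struwe is not used, and there is no iteration over scales or exponents. The proof also bounds $\D u$ in $L^{np/(n-p)}$, which answers a question of Sharp.
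\end{abstract}

\section{Introduction}

Rivi\`ere \cite{Riv} and Rivi\`ere--Struwe \cite{RS} found that the harmonic map equation, like several other geometric equations, can be written as a linear system with an antisymmetric potential. Allowing for a source term, the system is
\begin{equation}\label{eq}
-\Dl u=\Om\cdot\D u+f .
\end{equation}
Here $u$ maps the unit ball $B_1\subset\R^n$ to $\R^m$, the entries $\Om^i_j=-\Om^j_i$ are vector fields (which we identify with one-forms), and $(\Om\cdot\D u)^i=\sum_j\Om^i_j\cdot\D u^j$.

For an open set $O\subset\R^n$, the Morrey space $M^{s,\beta}(O)$ is given by the norm
$$\|g\|_{M^{s,\beta}(O)}^s=\sup_{x\in O,\ r>0}r^{-\beta}\int_{B_r(x)\cap O}|g|^s .$$
We write $g_B=\fint_Bg$ for the mean of $g$ on $B$, and $[g]_{BMO}=\sup_B\fint_B|g-g_B|$, the supremum being over all balls in $\R^n$. For stationary harmonic maps, the monotonicity formula places $\D u$ and $\Om$ locally in $M^{2,n-2}$, and these are the standard hypotheses for \eqref{eq}. They give only $\Om\cdot\D u\in M^{1,n-2}$, from which potential theory does not even recover $\D u\in L^2$. Any gain must come from the antisymmetry.

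\subsection{Two-dimensional domains}

In the plane $M^{2,0}=L^2$. Rivi\`ere \cite{Riv} proved continuity for $f=0$ by means of a conservation law, which Sharp--Topping \cite{ST} then used to obtain $W^{2,p}$ estimates for $1<p<2$. Di Fratta \cite{DF} has recently proved H\"older continuity without gauges or Hardy spaces, but for bounded solutions and with antisymmetry replaced by an integrability condition on $\dv\Om$.

\subsection{Higher dimensional domains}

When $\Om$ is small in $M^{2,n-2}$, solutions are H\"older continuous by Rivi\`ere--Struwe \cite{RS}; the optimal exponent $2-\frac np$ is due to Rupflin \cite{Rup}. Schikorra \cite{Sch10} shortened the proof in \cite{RS} by observing that an energy minimising gauge, with only $L^2$ estimates, is enough.

Integrability of $\D u$ above the exponent $2$ was obtained by Sharp \cite{Sha}. His proof starts from the H\"older continuity. It derives a decay estimate for the energy from a Coulomb gauge with Morrey bounds, a Hodge decomposition and a Hardy space refinement of Adams' potential estimate. The decay estimate is iterated over scales, and the result then follows from an infinite bootstrap with uniform constants and an absorption lemma. Schikorra \cite{Sch12} independently proved higher integrability for a class of non-local systems, also by iterating over scales and exponents.

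Stronger conclusions are known under stronger hypotheses on $\Om$. See Moser \cite{Mos} for almost harmonic maps, Guo--Wang--Xiang \cite{GWX}, who build on \cite{Sha}, for $|\Om|\le C|\D u|$, and Bayer \cite{Bay} for $\Om$ in the Lorentz space $L^{(n,2)}$.

\subsection{Statement of results}

Estimate \eqref{morrey} below is the main theorem of \cite{Sha} (Theorem 1.2 there), with the same hypotheses and the same dependence of constants.

\begin{theorem}\label{Main}
Let $n\ge2$, $\frac n2<p<n$ and $q=\frac{np}{n-p}$. There is $\epsilon=\epsilon(n,m,p)>0$ with the following property. Suppose that $u\in W^{1,2}(B_1,\R^m)$ is a weak solution of \eqref{eq}, where $\D u\in M^{2,n-2}(B_1)$, $f\in L^p(B_1)$, and $\Om$ is antisymmetric with $\|\Om\|_{M^{2,n-2}(B_1)}\le\epsilon$. Then for every $U\subset\subset B_1$ there is $C=C(n,m,p,U)$ such that
\begin{equation}\label{morrey}
\|\D^2u\|_{M^{\frac{2p}n,n-2}(U)}+\|\D u\|_{M^{\frac{2p}{n-p},n-2}(U)}\le C\big(\|u\|_{L^1(B_1)}+\|f\|_{L^p(B_1)}\big)
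\end{equation}
and
\begin{equation}\label{lebesgue}
\|\D u\|_{L^q(U)}\le C\big(\|u\|_{L^1(B_1)}+\|f\|_{L^p(B_1)}\big).
\end{equation}
\end{theorem}

\begin{remark}
Sharp asks, after stating his theorem, whether \eqref{lebesgue} holds for $n\ge3$. The exponent $q$ cannot be raised even for $\Om=0$. Estimate \eqref{lebesgue} implies $u\in C^{0,2-n/p}_{loc}$, the theorem of \cite{RS,Rup}. Since $q>2p$, it also gives $u\in W^{2,p}_{loc}$ when $|\Om|\le C|\D u|$, as in \cite{Mos,GWX}.
\end{remark}

We prove \eqref{lebesgue} first, treating \eqref{eq} as a linear equation for $u$. A cut-off moves the problem to $\R^n$. There a solution with gradient in $L^q$ exists for every small $\Om$, antisymmetric or not. Antisymmetry is needed only to show that solutions in $W^{1,2}_{loc}\cap BMO$ are unique up to constants, and this takes one estimate at a single scale.

Existence rests on the following bound for the Riesz potential
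$$I[g](x)=\int_{\R^n}|x-y|^{1-n}g(y)\,dy .$$
It is a dual form of the Fefferman--Phong inequality \cite{Fef}, in the $L^s$ version of Chiarenza--Frasca \cite{CF}. We include its short proof in Section \ref{pFP}.

\begin{lemma}\label{FP}
For $2<q<\infty$, $\Om\in M^{2,n-2}(\R^n)$ and $X\in L^q(\R^n)$,
$$\big\|I[|\Om||X|]\big\|_{L^q(\R^n)}\le C(n,q)\|\Om\|_{M^{2,n-2}(\R^n)}\|X\|_{L^q(\R^n)} .$$
\end{lemma}

\begin{remark}
Several ideas are borrowed. The uniqueness proof is closest to the appendix of \cite{Sch10}: from there and from \cite{RS} we take the minimising gauge and the pairing of a div-curl term with a $BMO$ solution. Estimating the oscillation of the solution instead of its gradient is in the spirit of Chang--Wang--Yang \cite{CWY}, and moving the gauge inside the derivative appears in \cite[Section 4]{Sha}. Deducing regularity from existence and uniqueness is an old device (compare the regularity lifting of \cite{CL}), and treating a Morrey drift as a perturbation is also familiar (see for instance \cite{Kry}). The contribution here is the reduction of Theorem \ref{Main} to a Liouville theorem, together with a direct proof of the latter.
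\end{remark}

Apart from basic facts about Sobolev spaces and harmonic functions, the only results used without proof are the classical ones listed in Appendix \ref{classical}. Throughout, $N[g]=\Gamma*g$ is the Newtonian potential of a compactly supported distribution $g$, so that $-\Dl N[g]=g$. Norms written without a domain are taken over $\R^n$.

\section{Proof of Theorem \ref{Main}}

The theorem will follow from a global estimate, which is proved in Section \ref{pglobal}.

\begin{prop}\label{global}
Let $n<q<\infty$. There is $\epsilon_1=\epsilon_1(n,m,q)\in(0,1]$ with the following property. Let $\Om$ be antisymmetric and zero outside $B_1$, with $\|\Om\|_{M^{2,n-2}}\le\epsilon_1$. Let $g$ be a distribution supported in $\overline{B_1}$ with $\D N[g]\in L^q(\R^n)$. If $v\in W^{1,2}_{loc}\cap BMO(\R^n,\R^m)$ solves $-\Dl v=\Om\cdot\D v+g$ on $\R^n$, then $\D v\in L^q(\R^n)$ and
$$\|\D v\|_{L^q}\le2\|\D N[g]\|_{L^q}.$$
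\end{prop}

\begin{proof}[Proof of Theorem \ref{Main}]
Note that $q>n$, and put $K=\|u\|_{L^1(B_1)}+\|f\|_{L^p(B_1)}$. Extend $\Om$ by zero. This multiplies its Morrey norm by at most $2^{(n-2)/2}$, so we may take $\epsilon=2^{-n}\epsilon_1$.

Fix $\rho<1$ with $U\subset\subset B_\rho$, and $\zeta\in C_c^\infty(B_1,[0,1])$ with $\zeta=1$ on $B_\rho$. The cut-off $\eta=\zeta^{2q}\in C_c^2(B_1)$ satisfies
\begin{equation}\label{cutoff}
|\D\eta|+|\Dl\eta|\le C\zeta^{2q-2}=C\eta^{1-\frac1q}.
\end{equation}
Set $v=\eta u$ and $Y=u\otimes\D\eta$. By \eqref{holder} and (iii) of Appendix \ref{classical} we have $u\in L^q(B_1)$. Hence $\D v=\eta\D u+Y\in M^{1,n-1}(\R^n)$, and so $v\in BMO$. Neither fact will be used quantitatively. By the product rule, $-\Dl v=\Om\cdot\D v+g$ on $\R^n$, where
$$g=(\eta f+u\Dl\eta)-2\dv Y-\Om\cdot Y .$$
We estimate the potentials of these three terms by \eqref{HLS}, \eqref{CZ} and Lemma \ref{FP} respectively. Using $p<q$ and \eqref{cutoff}, we get
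$$\|\D N[g]\|_{L^q}\le C\big(\|\eta f+u\Dl\eta\|_{L^p}+\|Y\|_{L^q}\big)\le CK+C\|\eta^{1-\frac1q}u\|_{L^q}<\infty .$$
Proposition \ref{global} shows that $\D v\in L^q$, with a bound of the same form. As $q>n$ and $v$ is supported in $B_1$, we have $\|v\|_{L^\infty}\le C\|\D v\|_{L^q}$, and therefore
$$\|\eta^{1-\frac1q}u\|_{L^q}^q=\int_{B_1}|v|^{q-1}|u|\le CK\|\D v\|_{L^q}^{q-1}.$$
Thus $\|\D v\|_{L^q}\le CK+CK^{1/q}\|\D v\|_{L^q}^{1-1/q}$, and Young's inequality gives
$$\|\D u\|_{L^q(B_\rho)}\le\|\D v\|_{L^q}\le CK .$$
This proves \eqref{lebesgue}. Since $\frac{2q}n=\frac{2p}{n-p}$, the embedding \eqref{holder} gives the gradient bound in \eqref{morrey}, even on $B_\rho$.

For the second derivatives let $G=(\Om\cdot\D u+f)\chi_{B_\rho}$. We have $\frac12+\frac{n-p}{2p}=\frac n{2p}<1$, so Lemma \ref{peetre}, H\"older's inequality and \eqref{holder} give
$$\|\D^2N[G]\|_{M^{\frac{2p}n,n-2}}\le C\|G\|_{M^{\frac{2p}n,n-2}}\le CK .$$
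The function $h=u-N[G]$ is harmonic in $B_\rho$, and
$$\|h\|_{L^1(B_\rho)}\le K+\|\Gamma\|_{L^1(B_2)}\|G\|_{L^1}\le CK .$$
Hence $|\D^2h|\le CK$ on $U$, which completes the proof of \eqref{morrey}.
\end{proof}

\section{Proof of Proposition \ref{global}}\label{pglobal}

Uniqueness comes from the following Liouville theorem, proved in Section \ref{pliouville}.

\begin{prop}\label{liouville}
There is $\epsilon_0=\epsilon_0(n,m)\in(0,1]$ such that, if $\Om$ is antisymmetric with $\|\Om\|_{M^{2,n-2}}\le\epsilon_0$, then every weak solution $z\in W^{1,2}_{loc}\cap BMO(\R^n,\R^m)$ of $-\Dl z=\Om\cdot\D z$ on $\R^n$ is constant.
\end{prop}

\begin{proof}[Proof of Proposition \ref{global}]
For $X\in L^q(\R^n,\R^m\otimes\R^n)$ put $TX=\D N[\Om\cdot X]$. Then $|TX|\le CI[|\Om||X|]$, so by Lemma \ref{FP} we can choose $\epsilon_1\le\epsilon_0$ such that $T$ has norm at most $\frac12$ on $L^q$. The sum $X=\sum_{k\ge0}T^k\D N[g]$ satisfies
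$$X=TX+\D N[g],\qquad\|X\|_{L^q}\le2\|\D N[g]\|_{L^q}.$$
Let $w=N[\Om\cdot X+g]$. Then $\D w=X$, so $w\in W^{1,q}_{loc}$ and $-\Dl w=\Om\cdot\D w+g$.

Because $w$ is the potential of a distribution supported in $\overline{B_1}$, there is a constant $c$, depending on $w$, with $|\D w(x)|\le c|x|^{1-n}$ for $|x|\ge2$. Hence
$$|\D w|\le|X|\chi_{B_2}+c|x|^{-1}\quad\text{on }\R^n .$$
Both terms lie in $M^{1,n-1}(\R^n)$, the first by \eqref{holder}, and so $w\in BMO$. Proposition \ref{liouville} now shows that $v-w$ is constant, that is, $\D v=X$.
\end{proof}

\section{Proof of Proposition \ref{liouville}}\label{pliouville}

\begin{proof}[Proof of Proposition \ref{liouville}]
Here $C$ depends only on $n$ and $m$. Suppose that $z$ is not constant, and normalise it so that $[z]_{BMO}=1$. We claim that
\begin{equation}\label{osc}
\fint_{B_\theta}|z-z_{B_\theta}|\le C(\theta+\epsilon_0\theta^{-n})\qquad\text{for }0<\theta\le\tfrac14 .
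\end{equation}
The substitution $(z,\Om)\mapsto(z(x_0+R\,\cdot),R\,\Om(x_0+R\,\cdot))$ preserves the equation, $[z]_{BMO}$ and $\|\Om\|_{M^{2,n-2}}$. So the claim bounds the mean oscillation of $z$ on every ball, and $1\le C(\theta+\epsilon_0\theta^{-n})$. Choosing first $\theta$ and then $\epsilon_0$ small gives a contradiction.

To prove \eqref{osc} we may assume $z_{B_1}=0$, so that $\|z\|_{L^2(B_1)}\le C$ by the John--Nirenberg inequality. Take $P$ and $A=P^T\D P+P^T\Om P$ on $B_1$ from Lemma \ref{gauge}. Then $A$, extended by zero, is divergence free, and
$$\|A\|_{L^2(B_1)}+\|\D P\|_{L^2(B_1)}\le C\epsilon_0 .$$
Set $y=P^Tz\in W^{1,1}(B_1,\R^m)$, and note that $|y|=|z|$.

\emph{Step 1: $y$ is almost harmonic.} Let $\phi\in C_c^1(B_1)$ be scalar. The columns of $\phi P$ are bounded $W^{1,2}$ functions with compact support, so they are admissible test functions for the equation. Since $AP^T=P^T\Om-\D P^T$, testing gives
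$$\int P^T\D z\cdot\D\phi=\int\phi\,(AP^T)\cdot\D z .$$
Each component of the right side is a sum of terms $\int(\phi P^k_j)\,A^i_j\cdot\D z^k$, to which Lemma \ref{divcurl} applies. As $\D y=P^T\D z+(\D P^T)z$, we obtain
\begin{equation}\label{almost}
\begin{split}
\Big|\int\D y\cdot\D\phi\Big|&\le C\|A\|_{L^2}\|\D(\phi P)\|_{L^2}+C\|\D P\|_{L^2(B_1)}\|z\|_{L^2(B_1)}\|\D\phi\|_{L^\infty}\\
&\le C\epsilon_0\|\D\phi\|_{L^\infty}.
\end{split}
\end{equation}

\emph{Step 2: the oscillation of $y$.} Fix a component $y^i$, and put
$$\sigma=\sgn(y^i-y^i_{B_\theta}),\qquad\psi=(\sigma-\sigma_{B_\theta})\chi_{B_\theta}.$$
Since $|\psi|\le2$, the potential $N[\psi]$ is $C^1$ with $|\D N[\psi]|\le C$. Since $\int\psi=0$, for $|x|\ge\frac12$ we may write $N[\psi](x)=\int(\Gamma(x-\xi)-\Gamma(x))\psi(\xi)\,d\xi$, whence
$$|N[\psi]|+|\D N[\psi]|\le C\theta^{n+1}\quad\text{outside }B_{1/2}.$$
Let $\phi=\kappa N[\psi]$, where $\kappa\in C_c^\infty(B_1)$ is a fixed function equal to $1$ on $B_{1/2}$. Then $|\D\phi|\le C$ and $-\Dl\phi=\psi+e$ with $|e|\le C\theta^{n+1}$. By \eqref{almost},
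$$\int_{B_\theta}|y^i-y^i_{B_\theta}|=\int_{B_1}y^i\psi=\int_{B_1}\D y^i\cdot\D\phi-\int_{B_1}y^ie\le C(\epsilon_0+\theta^{n+1}).$$

\emph{Step 3: the oscillation of $z$.} We have
$$z-P_{B_1}y_{B_\theta}=(P-P_{B_1})y+P_{B_1}(y-y_{B_\theta}).$$
By Poincar\'e's inequality $\|P-P_{B_1}\|_{L^2(B_1)}\le C\epsilon_0$, so the first term on the right has $L^1(B_1)$ norm at most $C\epsilon_0$. Step 2 bounds the second term in $L^1(B_\theta)$. Therefore
$$\int_{B_\theta}|z-z_{B_\theta}|\le2\int_{B_\theta}|z-P_{B_1}y_{B_\theta}|\le C(\epsilon_0+\theta^{n+1}),$$
which is \eqref{osc}.
\end{proof}

\section{Proof of Lemma \ref{FP}}\label{pFP}

\begin{proof}[Proof of Lemma \ref{FP}]
We use the standard level set argument for Carleson's embedding theorem. Assume $\|\Om\|_{M^{2,n-2}}=1$. Let $\Mx$ be the uncentred maximal operator over cubes, and put $g=|\Om||X|$ and $H=\Mx[|X|^2]^{1/2}$. For a cube $Q$ of side $\ell(Q)$, the Cauchy--Schwarz inequality gives
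\begin{equation}\label{cube}
\mu_Q:=\ell(Q)\int_Qg\le C|Q|\Big(\fint_Q|X|^2\Big)^{1/2}\le C\int_QH .
\end{equation}

Let $0\le\psi\in C_c(\R^n)$ and $a_Q=\fint_{3Q}\psi$. For $x\ne y$ there is a dyadic cube $Q\ni y$ with $|x-y|<\ell(Q)\le2|x-y|$, and then $x\in3Q$. Summing over all dyadic cubes, we get
$$\int\psi\,I[g]\le C\sum_Qa_Q\mu_Q=C\int_0^\infty\sum_{Q:\,a_Q>\lambda}\mu_Q\;d\lambda .$$
Fix $\lambda>0$. The dyadic cubes with $a_Q>\lambda$ have bounded size, so each lies in a maximal one. The maximal cubes $R$ are disjoint and contained in $\{\Mx[\psi]>\lambda\}$. Adding up the subcubes of $R$ one generation at a time gives $\sum_{Q\subset R}\mu_Q=2\mu_R$. Hence, by \eqref{cube},
$$\int\psi\,I[g]\le C\int_0^\infty\int_{\{\Mx[\psi]>\lambda\}}H\,dx\,d\lambda=C\int H\,\Mx[\psi]\le C\|X\|_{L^q}\|\psi\|_{L^{q'}} .$$
The last step uses the maximal theorem in $L^{q/2}$ and in $L^{q'}$, where $q'=\frac q{q-1}$. The lemma follows by duality.
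\end{proof}

\appendix

\section{Morrey spaces, potentials and $BMO$}\label{classical}

H\"older's inequality gives the continuous embeddings
\begin{equation}\label{holder}
L^a\hookrightarrow M^{\frac{2a}n,n-2}\quad(\tfrac n2\le a<\infty),\qquad L^n\hookrightarrow M^{2,n-2}\hookrightarrow M^{1,n-1}.
\end{equation}
We quote the following results.
\begin{enumerate}
\item[(i)] The maximal operator $\Mx$ is bounded on $L^s(\R^n)$ for $1<s<\infty$ \cite[Chapter I]{Ste}.

\item[(ii)] For compactly supported $g$, the Hardy--Littlewood--Sobolev and Calder\'on--Zygmund inequalities \cite[Chapters II, III, V]{Ste} give
\begin{align}
\|\D N[g]\|_{L^{np/(n-p)}}&\le C(n,p)\|g\|_{L^p}&&(1<p<n),\label{HLS}\\
\|\D^2N[g]\|_{L^s}&\le C(n,s)\|g\|_{L^s}&&(1<s<\infty).\label{CZ}
\end{align}

\item[(iii)] Poincar\'e's inequality gives $[z]_{BMO}\le C(n)\|\D z\|_{M^{1,n-1}}$. The John--Nirenberg inequality \cite{JN} gives $\|z-z_{B_1}\|_{L^2(B_1)}\le C(n)[z]_{BMO}$. In the form of \cite[Theorem 7.21]{GT}, it shows that a function $u\in W^{1,1}(B_1)$ with $\D u\in M^{1,n-1}(B_1)$ lies in $L^s(B_1)$ for every $s<\infty$.

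\item[(iv)] If $A\in L^2(\R^n,\R^n)$ is divergence free, $b\in W^{1,2}(\R^n)$ and $z\in L^\infty(\R^n)$, then
$$\Big|\int z\,A\cdot\D b\Big|\le C(n)\|A\|_{L^2}\|\D b\|_{L^2}[z]_{BMO}.$$
This is the div-curl estimate of Coifman--Lions--Meyer--Semmes \cite[Theorem II.1]{CLMS} combined with $\mathcal H^1$--$BMO$ duality \cite{FS}.
\end{enumerate}

We need two well known consequences. The second is a special case of a theorem of Peetre \cite{Pee}.

\begin{lemma}\label{divcurl}
Let $A\in L^2(\R^n,\R^n)$ be divergence free, let $b\in W^{1,2}\cap L^\infty(\R^n)$ have compact support, and let $z\in W^{1,2}_{loc}\cap BMO(\R^n)$. Then
$$\Big|\int b\,A\cdot\D z\Big|\le C(n)\|A\|_{L^2}\|\D b\|_{L^2}[z]_{BMO}.$$
\end{lemma}
\begin{proof}
The truncations $z_k=\max(-k,\min(z,k))$ satisfy $[z_k]_{BMO}\le2[z]_{BMO}$. As $bz_k\in W^{1,2}$ has compact support, $\int b\,A\cdot\D z_k=-\int z_k\,A\cdot\D b$. Apply (iv) to the right side and let $k\to\infty$, using dominated convergence on the left.
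\end{proof}

\begin{lemma}\label{peetre}
If $1<s<\infty$ and $G\in M^{s,n-2}(\R^n)$ has compact support, then
$$\|\D^2N[G]\|_{M^{s,n-2}}\le C(n,s)\|G\|_{M^{s,n-2}}.$$
\end{lemma}
\begin{proof}
Assume that $G$ has norm $1$, so that $\int_{B_R(x)}|G|\le CR^{n-2/s}$ for every ball. Given $B_r(x)$, split $G=G_1+G_2$ with $G_1=G\chi_{B_{2r}(x)}$. By \eqref{CZ} we have $\int|\D^2N[G_1]|^s\le Cr^{n-2}$, while on $B_r(x)$
$$|\D^2N[G_2]|\le C\sum_{j\ge1}(2^jr)^{-n}\int_{B_{2^{j+1}r}(x)}|G|\le Cr^{-2/s}.$$
Together these give $\int_{B_r(x)}|\D^2N[G]|^s\le Cr^{n-2}$.
\end{proof}

\section{The Coulomb gauge}

This construction goes back to H\'elein \cite{Hel} and Chon\'e \cite{Cho}; in this form it is due to Schikorra \cite[Theorem 2.1]{Sch10}. It is the only place where the antisymmetry of $\Om$ is used. Matrices carry the Hilbert--Schmidt norm.

\begin{lemma}\label{gauge}
For every antisymmetric $\Om\in L^2(B_1)$ there is $P\in W^{1,2}(B_1,SO(m))$ such that $A=P^T\D P+P^T\Om P$, extended by zero, is divergence free on $\R^n$, and
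$$\|A\|_{L^2(B_1)}\le\|\Om\|_{L^2(B_1)},\qquad\|\D P\|_{L^2(B_1)}\le2\|\Om\|_{L^2(B_1)}.$$
\end{lemma}
\begin{proof}
Minimise $E(P)=\int_{B_1}|\D P+\Om P|^2$ over $W^{1,2}(B_1,SO(m))$. As $|\Om P|=|\Om|$, a minimising sequence $P_k$ is bounded in $W^{1,2}$. A subsequence converges weakly and almost everywhere to some $P\in W^{1,2}(B_1,SO(m))$. Then $\Om P_k\to\Om P$ in $L^2$ by dominated convergence, so $P$ is a minimiser by weak lower semicontinuity. Both bounds follow from $\int_{B_1}|A|^2=E(P)\le E(\mathrm{Id})=\int_{B_1}|\Om|^2$.

For $\xi\in so(m)$, $\phi\in C_c^\infty(\R^n)$ and $\tau\in\R$, the competitor $P_\tau=Pe^{\tau\phi\xi}$ satisfies
$$\D P_\tau+\Om P_\tau=P(A+\tau\xi\D\phi)e^{\tau\phi\xi}.$$
Thus $E(P_\tau)=\int_{B_1}|A+\tau\xi\D\phi|^2$, and minimality gives $\int_{B_1}\langle A,\xi\D\phi\rangle=0$. Since $A$ is antisymmetric and $\xi\in so(m)$ is arbitrary, $\int_{B_1}A^i_j\cdot\D\phi=0$ for all $i$ and $j$.
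\end{proof}

\end{document}
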